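\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Cst}{\mathrm C^*}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Pure infiniteness without projections]{Strong pure infiniteness
of inverse semigroup crossed products without projections}
\author{Claude}
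\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the essential crossed product of an essentially exact,
residually aperiodic inverse semigroup action on a $\Cst$-algebra~$A$.
Suppose that $A$ has finite nuclear dimension, or a finite-dimensional
Hausdorff primitive ideal space, or real rank zero, or is $\ZZ$-stable.
We prove that $B$ is strongly purely infinite if and only if every
positive element of $A$ is properly infinite in~$B$. Earlier criteria
of this kind need finitely many ideals or enough projections; ours
places no condition on the ideals of~$B$. It applies to twisted
\'etale groupoids with finite-dimensional unit space. For the same
class, we show that $B$ has the Global Glimm Property if it is nowhere
scattered.
\end{abstract}

\maketitle

\section{Introduction}

One would like to decide whether a crossed product $B$ is purely
infinite by testing only the positive elements of the coefficient
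algebra~$A$. Such tests are known for simple crossed products
\cite{Ma,ACHMT} and for actions on totally disconnected spaces
\cite{RS,BL}. A very general one is due to Kwa\'sniewski and Meyer
\cite[Theorem~1]{KM}. They treat essential crossed products of
essentially exact, residually aperiodic inverse semigroup actions.
Their test needs the invariant ideals of $A$ to be finite in number or
to be separated by projections. The same proviso appears in the later
article \cite{KMP}, whose introduction names it as a limitation of the
method. It forces $B$ to have the ideal property, and so it excludes
all nonzero projectionless algebras. Without it, the known criteria ask
for more than proper infiniteness of single elements of~$A$. They need
matrix diagonalisation for pairs of elements \cite{KS1,KS2,KM}, or a
Cuntz comparison of every $b\in B^+$ with its conditional expectation
\cite{RS,BL}.

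A recent preprint \cite{OAI} proves that purely infinite
$\Cst$-algebras are strongly purely infinite, and that the same holds
for exact, weakly purely infinite $\Cst$-algebras. The hypotheses there
concern all positive elements of~$B$. So the problem of passing from
$A^+$ to $B^+$ remains.

We solve this problem for a large class of coefficient algebras. Call
$\F\subseteq A^+$ \emph{hereditary} if $(\cl{aAa})^+\subseteq\F$ for
all $a\in\F$, and \emph{full} if it generates $B$ as an ideal. The
family $A^+$ has both properties.

\begin{theorem}\label{thm:main}
Let $\E$ be an essentially exact, residually aperiodic action of a
unital inverse semigroup $S$ on a $\Cst$-algebra $A$ by Hilbert
bimodules, and let $B=A\rtimes_\ess S$. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{h:nuc} $A$ has finite nuclear dimension;
\item\label{h:haus} the primitive ideal space of $A$ is Hausdorff, and
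  its compact subsets have uniformly bounded covering dimension;
\item\label{h:reg} $A$ has real rank zero, or $A\cong A\otimes\ZZ$;
\item\label{h:zero} the primitive ideal space of $B$ has a basis of
  compact open sets.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item\label{m:spi} $B$ is strongly purely infinite;
\item\label{m:pi} $B$ is purely infinite;
\item\label{m:A} every element of $A^+$ is properly infinite in $B$;
\item\label{m:F} there are $n\ge1$ and a full hereditary family
  $\F\subseteq A^+$ such that $a^{\oplus n}$ is properly infinite
  over $B$ for all $a\in\F$.
\end{enumerate}
They hold if every nonzero element of $A^+$ is residually
$\E$-infinite in the sense of \cite{KM}.
\end{theorem}

Both provisos of \cite{KM} are special cases of \ref{h:zero}. In the
cases \ref{h:nuc}--\ref{h:reg}, nothing is assumed about the ideals or
projections of~$B$. There the theorem removes the proviso from
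\cite[Theorem~1(3)]{KM} for hereditary test families, and it replaces
the test on pairs in \cite[Theorem~1(1)]{KM} by a test on single
elements. We need neither separability nor exactness of~$B$. For
\'etale groupoids, the unit space may now have any finite dimension
(Corollary~\ref{cor:groupoid}). We have not been able to remove
\ref{h:nuc}--\ref{h:zero} altogether, nor to allow the non-hereditary
test families of \cite{KM}; see Section~\ref{sec:open}.

The proof covers a compact set of primitive ideals of $B$ by finitely
many small pieces of $A$, as in \cite{BK2,KS1}. It then shrinks these
pieces inside $A$ until they are almost orthogonal, without uncovering
any ideal. The shrinking uses a perturbation that cancels in no
primitive quotient. The plan of passing from such a perturbation to
almost orthogonal hereditary subalgebras, and then merging local pieces,
is modelled on \cite{OAI}. There the perturbation comes from exactness
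and infiniteness of the ambient algebra. Here it must lie in~$A$, which
is typically finite. We obtain it by a noncommutative form of the
general position arguments behind the small boundary property and
marker lemmas \cite{Lin,Sz}. We use no result of \cite{OAI}.

Section~\ref{sec:inclusions} proves the criterion for graded
$\Cst$-inclusions with a perturbation property that we call
\emph{unstable zeros}. Section~\ref{sec:zeros} verifies this property
in the cases above. Section~\ref{sec:crossed} turns to crossed products
and groupoids.

\section{Unstable zeros and pure infiniteness criteria for
  \texorpdfstring{$\Cst$}{C*}-inclusions}\label{sec:inclusions}
\numberwithin{equation}{section}

\subsection{Graded inclusions and filling}

In this section and the next, $B$ is an $S$-graded $\Cst$-algebra with
unit fibre~$A$. That is, there are closed subspaces $(B_t)_{t\in S}$
with dense sum such that $A=B_1$, $B_t^*=B_{t^*}$,
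$B_tB_u\subseteq B_{tu}$, and $B_t\subseteq B_u$ for $t\le u$. Elements
of $\bigcup B_t$ are called \emph{homogeneous}. Let $\tilde A$ be the
unitisation of~$A$. If $x$ is homogeneous, then so are the elements of
$\tilde Ax\tilde A$, and $x^*\tilde Ax$ and $x\tilde Ax^*$ lie in~$A$.

We also assume that $A^+$ \emph{fills} $B$ \cite{KS1}: for every
$b\in B^+$ and every ideal $J$ of $B$ with $b\notin J$, there is
$z\in\cl{bB}\setminus J$ with $z^*z\in A$. Then every ideal $I$ of $B$
is the closed span of $(I\cap A)B$, see \cite[Section~2]{KM}.

For $h\in A^+$, put $A_h=\cl{hAh}$. The support projection of a
positive element $b$ in the bidual is denoted by~$[b]$. Let $\check B$
be the primitive ideal space and $O(b)=\{J\in\check B: b\notin J\}$.
The function $J\mapsto\norm{b+J}$ is lower semicontinuous, and
$\{J:\norm{b+J}\ge\delta\}$ is compact for $\delta>0$
\cite[3.3.2, 3.3.7]{Dix}. Compact sets need not be Hausdorff. Notice
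that a compact subset of $\bigcup_i O(b_i)$ lies in
$\bigcup_i O((b_i-\delta)_+)$ for some $\delta>0$.

A positive matrix $a$ over $B$ is \emph{properly infinite} if
$a\oplus a\precsim a$; we allow $a=0$. Direct sums of such matrices are
properly infinite. If $a$ is properly infinite and $b\in B^+$ lies in
the ideal generated by its entries, then $b\precsim a$
\cite[Proposition~3.5]{KR1}. We call $B$ \emph{nowhere scattered} if
$\pi(B)$ contains no nonzero compact operator for any irreducible
representation~$\pi$; see \cite{TV1} for equivalent conditions.

\begin{lemma}\label{lem:transfer}
Let $J\in\check B$ and $b\in B^+\setminus J$. Let $\F\subseteq A^+$ be
hereditary with $\F\not\subseteq J$. There are $w\in\F\setminus J$ and
a contraction $u\in\cl{bB}$ with $u^*uw=w$. If $b\in A$, then $u$ may
be chosen homogeneous.
\end{lemma}

\begin{proof}
Choose $z\in\cl{bB}\setminus J$ with $z^*z\in A$, taking $z=b$ if
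$b\in A$. Let $f\in\F\setminus J$. Since $J$ is prime, there is a
homogeneous $x$ with $m=zxf\notin J$. Then $m^*m\in A_f$. Let
$0<\delta<\norm{m^*m+J}$, and put $w=(m^*m-\delta)_+$ and
$u=m\max(m^*m,\delta)^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:scattered}
Let $\F\subseteq A^+$ be full and hereditary. If $a^{\oplus n}$ is
properly infinite for all $a\in\F$, then $B$ is nowhere scattered.
\end{lemma}

\begin{proof}
Otherwise, there are an irreducible representation $\pi$ and $b\in B^+$
such that $\pi(b)$ has rank one. Lemma~\ref{lem:transfer} gives
$w\in\F\setminus\ker\pi$ with $w\precsim b$. Then $\pi(w)$ has rank
one, so $w^{\oplus n}$ is not properly infinite.
\end{proof}

\subsection{Unstable zeros and separation of hereditary subalgebras}

\begin{definition}\label{def:inclusion}
The inclusion $A\subseteq B$ has \emph{unstable zeros} if, for every
$h\in A^+$ and every compact $K\subseteq O(h)$, there is $\kappa>0$
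with the following property. For every $y=y^*\in A$, there is a
self-adjoint contraction $s\in A_h$ with
\[
  \norm{y+s+J}\ge\kappa\qquad\text{for all }J\in K.
\]
\end{definition}

It is important that $\kappa$ does not depend on~$y$. For a groupoid,
the condition roughly says that a real function on the unit space may
be perturbed so that its zero set contains no orbit.

The next lemma is the main step. It separates two hereditary subalgebras
of $A$ across a homogeneous element. Any primitive ideal that the second
one loses is taken over by the first one.

\begin{lemma}\label{lem:separate}
Let $A\subseteq B$ have unstable zeros. Let $a_1,a_2\in A^+$, let
$K_i\subseteq O(a_i)$ be compact, let $x\in B$ be homogeneous, and let
$\tau>0$. There are $p\in A_{a_1}^+$ and $q\in A_{a_2}^+$ with
\[
  \norm{[p]\,x\,[q]}\le\tau,\qquad K_1\subseteq O(p),\qquad
  K_2\subseteq O(p)\cup O(q).
\]
\end{lemma}

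\begin{proof}
Choose $\delta>0$ with $K_i\subseteq O((a_i-\delta)_+)$ for $i=1,2$. Put
\[
  e=\min(a_1/\delta,1),\qquad \rho=\min(a_2/\delta,1),\qquad
  h=(a_2-\delta)_+.
\]
Then $\norm{e+J}=1$ for $J\in K_1$, and $\rho$ acts as a unit on~$A_h$.
Let $\kappa$ be the constant for $h$ and $K_2$ in
Definition~\ref{def:inclusion}. Put $\eps=\kappa\tau^2/3$ and
\[
  y=\eps^{-1}\rho x^*ex\rho\in A^+.
\]
Definition~\ref{def:inclusion}, applied to $2\rho(1-y)\rho$, gives a
self-adjoint contraction $s\in A_h$. Put $m=1+s/2\in\tilde A$. Then
$1/2\le m\le3/2$, the element $m$ commutes with $\rho$, and
\begin{equation}\label{eq:gap}
  \norm{\rho(m-y)\rho+J}\ge\kappa/2\qquad\text{for all }J\in K_2.
\end{equation}
Let $g=m^{-1/2}$ and $z=gyg$, so that $g\rho x^*ex\rho g=\eps z$. Define
\[
  p_0=ex\rho g\,(z-1)_+\,g\rho x^*e\in A_{a_1}^+,\qquad
  q_0=\rho g\,(1-z)_+\,g\rho\in A_{a_2}^+.
\]
Since $(z-1)_+z(1-z)_+=0$, we have
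\begin{equation}\label{eq:orth}
  p_0xq_0=0,\qquad
  \norm{e^{1/2}xq_0^{1/2}}^2=\eps\norm{z(1-z)_+}\le\eps/4.
\end{equation}

Let $J\in K_2$ with $p_0\in J$. Then $ex\rho g(z-1)_+^{1/2}\in J$.
Multiplying on the left by $g\rho x^*$ gives $z(z-1)_+^{1/2}\in J$.
Hence $(z-1)_+\in J$. So, modulo~$J$,
\[
  mq_0m\equiv m\rho g(1-z)g\rho m=\rho(m-y)\rho.
\]
Now \eqref{eq:gap} gives $\norm{q_0+J}\ge2\kappa/9>\kappa/5$. Thus
$q=(q_0-\kappa/5)_+$ satisfies $K_2\subseteq O(p_0)\cup O(q)$.

The set $K_2\setminus O(q)$ is compact and lies in $O(p_0)$. So there is
$\Lambda>0$ with $\Lambda\norm{p_0+J}\ge1$ on this set. Put
$p=(e+\Lambda p_0-1/2)_+$. Then $O(p)$ contains $K_1$ and
$K_2\setminus O(q)$. Finally, $[p]\le2(e+\Lambda p_0)$ and
$[q]\le5q_0/\kappa$. By \eqref{eq:orth},
\[
  \norm{[p]x[q]}^2\le\frac{10}{\kappa}
  \norm{q_0^{1/2}x^*(e+\Lambda p_0)xq_0^{1/2}}
  \le\frac{10\eps}{4\kappa}\le\tau^2.\qedhere
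\]
\end{proof}

Let $R$ be a set of ordered pairs of distinct indices in
$\{1,\dots,m\}$. Call $\Gamma\subseteq\{1,\dots,m\}$ \emph{$R$-closed}
if $(\alpha,\beta)\in R$ and $\beta\in\Gamma$ imply $\alpha\in\Gamma$.

\begin{proposition}\label{pro:merge}
Let $A\subseteq B$ have unstable zeros. Let $w_1,\dots,w_m\in A^+$, let
$C\subseteq B$ be finite, and let $\tau>0$. For $i=1,2$, let $\Gamma_i$
be $R$-closed and let $K_i\subseteq\bigcup_{\alpha\in\Gamma_i}O(w_\alpha)$
be compact. Then there are $v_\alpha\in A_{w_\alpha}^+$ with
$K_i\subseteq\bigcup_{\alpha\in\Gamma_i}O(v_\alpha)$ for $i=1,2$ and
\[
  \norm{[v_\alpha]\,c\,[v_\beta]}\le\tau\qquad
  \text{for all }(\alpha,\beta)\in R,\ c\in C.
\]
\end{proposition}

\begin{proof}
Estimates of this form persist when the $v_\alpha$ are replaced by
elements of $A_{v_\alpha}^+$. Each $c\in C$ is close to a finite sum of
homogeneous elements. So, by iteration, it suffices to treat one pair
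$(\alpha,\beta)\in R$ and one homogeneous element. Choose $\delta>0$
such that the compact sets $L_\gamma=\{J:\norm{w_\gamma+J}\ge\delta\}$
satisfy $K_i\subseteq\bigcup_{\gamma\in\Gamma_i}L_\gamma$ for $i=1,2$.
Apply Lemma~\ref{lem:separate} to $w_\alpha,w_\beta$ and
$L_\alpha,L_\beta$. Put $v_\alpha=p$, $v_\beta=q$, and
$v_\gamma=w_\gamma$ for all other~$\gamma$. Then
$L_\alpha\subseteq O(v_\alpha)$ and
$L_\beta\subseteq O(v_\alpha)\cup O(v_\beta)$. The covering conditions
are preserved because $\Gamma_1$ and $\Gamma_2$ are $R$-closed.
\end{proof}

\subsection{Divisibility and criteria for pure infiniteness}

Fix a full hereditary family $\F\subseteq A^+$, elements
$a_1,a_2\in B^+$ and $c\in B$, an integer $n\ge1$, and $0<\eps<1$. Let
$\emptyset\ne T\subseteq\{1,2\}$. A \emph{chart of type $T$} consists of
$w\in\F$ and rows $z^i\in B^{1\times n}$ for $i\in T$ such that
\[
  \norm{[w]\bigl((z^i)^*a_iz^i-1_n\bigr)[w]}\le\eps\quad(i\in T),\qquad
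  \norm{[w](z^1)^*cz^2[w]}\le\eps\quad\text{if }T=\{1,2\}.
\]
Here $[w]$ acts on each matrix entry. The first estimate implies
$w\precsim a_i$, so $O(w)\subseteq O(a_i)$ for $i\in T$. A chart remains
a chart if $w$ is replaced by an element of $A_w^+$.

\begin{lemma}\label{lem:chart}
Let $B$ be nowhere scattered and $J\in\bigcap_{i\in T}O(a_i)$. There is
a chart of type $T$ with $w\notin J$.
\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible representation with kernel~$J$. For
$i\in T$, the operator $\pi(a_i)$ has infinite rank. So it vanishes on
no subspace of finite codimension. Hence we may successively choose
vectors $\xi_{i,k}$ for $i\in T$ and $1\le k\le n$ with
\[
  \langle\xi_{i,k},\pi(a_i)\xi_{i,l}\rangle=\delta_{kl},\qquad
  \langle\xi_{1,k},\pi(c)\xi_{2,l}\rangle=0\quad\text{if }T=\{1,2\}.
\]
Fix a unit vector $\xi$ and let $\omega$ be its vector state. Kadison's
transitivity theorem gives $y_{i,k}\in B$ with
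$\pi(y_{i,k})\xi=\xi_{i,k}$. Let $y^i=(y_{i,1},\dots,y_{i,n})$. Applied
entrywise, $\omega$ maps $(y^i)^*a_iy^i$ to $1_n$ and $(y^1)^*cy^2$
to~$0$.

Pure states can be excised \cite[Proposition~2.2]{AAP}. So there is a
positive contraction $f\in B$ with $\omega(f)=1$ and
$\norm{f(b-\omega(b))f}\le\eps/(4n)$ for all entries $b$ of these
matrices. Then $f_0=(f-1/2)_+\notin J$, and
$\norm{[f_0](b-\omega(b))[f_0]}\le\eps/n$. Lemma~\ref{lem:transfer}
gives $w\in\F\setminus J$ and a contraction $u\in\cl{f_0B}$ with
$u^*u[w]=[w]$. It follows that
$\norm{[w](u^*bu-\omega(b))[w]}\le\eps/n$. So $w$ and $z^i=y^iu$ form a
chart.
\end{proof}

\begin{proposition}\label{pro:global}
Let $B$ be nowhere scattered and let $A\subseteq B$ have unstable zeros.
For $i=1,2$, there are a finite family $(w_\alpha)_{\alpha\in\Gamma_i}$
in $\F$ and a row $Z_i$ over $B$ with the following properties. The
element $(a_i-\eps)_+$ lies in the ideal generated by
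$\{w_\alpha:\alpha\in\Gamma_i\}$, and the matrices
$V_i=\bigoplus_{\alpha\in\Gamma_i}w_\alpha^{\oplus n}$ satisfy
\[
  \norm{[V_i](Z_i^*a_iZ_i-1)[V_i]}\le2\eps,\qquad
  \norm{[V_1]Z_1^*cZ_2[V_2]}\le3\eps.
\]
\end{proposition}

\begin{proof}
Let $K_i=\{J:\norm{a_i+J}\ge\eps\}$. We say that a set of charts covers
$K_i$ if the sets $O(w_\alpha)$ do. By Lemma~\ref{lem:chart}, finitely
many charts of type $\{i\}$ cover $K_i$ for $i=1,2$. Let $m_0$ be the
total number of these charts and let $T_\alpha$ be the type of the
chart~$\alpha$.

First apply Proposition~\ref{pro:merge} to the pairs $(\alpha,\beta)$
with $T_\alpha=\{1\}$ and $T_\beta=\{2\}$. Let $C$ consist of the
entries of the matrices $(z^1_\alpha)^*cz^2_\beta$ and let
$\tau=\eps/(nm_0)$. As closed index sets, use the charts of type $\{1\}$
for $K_1$ and all charts for~$K_2$. Rename the resulting elements
$w_\alpha$. The charts of type $\{1\}$ still cover~$K_1$. The set
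\[
  K'=K_2\setminus\bigcup_{T_\beta=\{2\}}O(w_\beta)
\]
is compact and covered by charts of type~$\{1\}$. So it lies in
$O(a_1)\cap O(a_2)$. By Lemma~\ref{lem:chart}, we may add finitely many
charts of type $\{1,2\}$ that cover~$K'$. Let $m$ be the new number of
charts. Now $\Gamma_i=\{\alpha:i\in T_\alpha\}$ covers $K_i$ for $i=1,2$.

Next apply Proposition~\ref{pro:merge} to all pairs $(\alpha,\beta)$
with $\alpha\ne\beta$ and $T_\beta\subseteq T_\alpha$. Both sets
$\Gamma_i$ are closed for this relation. Let $C$ consist of the entries
of all matrices $(z^i_\alpha)^*a_iz^i_\beta$ and
$(z^1_\alpha)^*cz^2_\beta$ and their adjoints, and let $\tau=\eps/(nm)$.
Rename the resulting elements $w_\alpha$ again, and let $Z_i$ be the row
$(z^i_\alpha)_{\alpha\in\Gamma_i}$.

If $J\in\check B$ contains all $w_\alpha$ with $\alpha\in\Gamma_i$, then
$J\notin K_i$, and so $(a_i-\eps)_+\in J$. This proves the claim about
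ideals. In both matrices to be estimated, the blocks with $\alpha=\beta$
together have norm at most $\eps$ by the definition of a chart. The
blocks with distinct indices of comparable type together have norm at
most $\eps$ by the second application. The only other blocks occur in
the second matrix and have $T_\alpha=\{1\}$ and $T_\beta=\{2\}$. Together
they have norm at most $\eps$ by the first application.
\end{proof}

\begin{corollary}\label{cor:Glimm}
Let $B$ be nowhere scattered and let $A\subseteq B$ have unstable zeros.
For all $b\in B^+$, $n\ge1$ and $\eps>0$, there is $v\in A^+$ with
$v^{\oplus n}\precsim b$ and $(b-\eps)_+\in\cl{BvB}$.
\end{corollary}

\begin{proof}
We may assume $\eps\le1/4$. Use Proposition~\ref{pro:global} with
$\F=A^+$, $a_1=b$ and $a_2=c=0$. Then
$V_1^{1/2}Z_1^*bZ_1V_1^{1/2}\ge V_1/2$, so $V_1\precsim b$. The element
$v=\sum_{\alpha\in\Gamma_1}w_\alpha$ satisfies
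$v^{\oplus n}\precsim V_1$ and generates the required ideal.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $A\subseteq B$ have unstable zeros. Let $\F\subseteq A^+$ be full
and hereditary, and let $a^{\oplus n}$ be properly infinite for all
$a\in\F$. Then $B$ is strongly purely infinite.
\end{theorem}

\begin{proof}
Let $a_1,a_2\in B^+$ be contractions, $c\in B$ and $0<\eps<1$. It
suffices to find $d_1,d_2\in B$ with
\begin{equation}\label{eq:spi}
  \norm{d_i^*a_id_i-a_i}\le4\eps\quad(i=1,2),\qquad
  \norm{d_1^*cd_2}\le3\eps,
\end{equation}
see \cite[Definition~3.1]{KS1}. By Lemma~\ref{lem:scattered},
Proposition~\ref{pro:global} applies. The matrix $V_i$ is properly
infinite, so $(a_i-\eps)_+\precsim V_i$. Hence there is a column $r_i$
over $B$ with $[V_i]r_i=r_i$ and $\norm{r_i^*r_i-(a_i-\eps)_+}\le\eps$.
In particular, $\norm{r_i}\le1$. The elements $d_i=Z_ir_i$ satisfy
\eqref{eq:spi}.
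\end{proof}

\section{Sufficient conditions for unstable zeros}\label{sec:zeros}

\subsection{Coefficient algebras}

The following condition involves only~$A$. It imitates the description
of covering dimension through unstable values of maps to $\mathbb R^L$.

\begin{definition}\label{def:algebra}
Let $L\ge1$. A $\Cst$-algebra $A$ has \emph{$L$-unstable zeros} if there
is $\kappa_0>0$ with the following property. For all $h\in A^+$,
$\delta>0$ and self-adjoint $y_1,\dots,y_L\in A$, there are self-adjoint
contractions $s_1,\dots,s_L\in A_h$ with
\[
  \max_j{}\norm{y_j+s_j+P}\ge\kappa_0\qquad
  \text{for all }P\in\check A\text{ with }\norm{h+P}\ge\delta.
\]
\end{definition}

\begin{proposition}\label{pro:examples}
If $A$ satisfies \ref{h:nuc}, \ref{h:haus} or \ref{h:reg} in
Theorem~\textup{\ref{thm:main}}, then $A$ has $L$-unstable zeros for
some~$L$.
\end{proposition}

\begin{proof}
Fix $h$ and $\delta$ and let $K=\{P\in\check A:\norm{h+P}\ge\delta\}$.
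Choose positive contractions $\rho_0,\rho\in\Cst(h)$ with
$\rho\rho_0=\rho_0$ and $\norm{\rho_0+P}=1$ for $P\in K$.

\emph{Finite nuclear dimension.} The algebra $\tilde A$ also has finite
nuclear dimension, say~$d$ \cite[Proposition~2.9]{WZ2}. Let $L=d+1$.
There is a net of completely positive contractions
$\psi_j\colon\tilde A\to F_j$ and $\phi_j\colon F_j\to\tilde A$ for
$1\le j\le L$, with $F_j$ finite-dimensional and $\phi_j$ of order zero,
such that the maps $T_j=\phi_j\psi_j$ satisfy
$T=\sum_jT_j\to\mathrm{id}$ pointwise. We write $\approx$ if the
difference tends to zero in norm along this net. Represent $\tilde A$
faithfully and let $T_j=W_j^*\sigma_j(\cdot)W_j$ be Stinespring
dilations. For $a=a^*\in\tilde A$,
\[
  \sum_j\,\lvert\sigma_j(a)W_j-W_ja\rvert^2
  =T(a^2)-T(a)a-aT(a)+aT(1)a\approx0.
\]
Hence $T_j(a)\approx T_j(1)a$, and taking adjoints gives
\begin{equation}\label{eq:module}
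  T_j(a)\approx aT_j(1).
\end{equation}

Let $\eta=1/(12L)$ and $g(t)=\min(1,t/\eta)$. Fix $j$. By the structure
theorem for order zero maps \cite{WZ1}, $\phi_j=k\beta(\cdot)$, where
$k=\phi_j(1)$ and $\beta\colon F_j\to\tilde A^{**}$ is a
$^*$-homomorphism whose range commutes with~$k$. Let $Q$ be the spectral
projection of $\psi_j(\rho_0)$ for $(\eta,1]$. Write $Q=Q_++Q_-$ with
projections $Q_\pm$ such that $\pm Q_\pm\psi_j(y_j)Q_\pm\ge0$. Put
\[
  u_\pm=g(k)\beta(Q_\pm)\in\tilde A,\qquad
  s_j=\rho(u_+-u_-)\rho\in A_h.
\]
Then $s_j$ is a self-adjoint contraction. We may write $u_\pm$ as
$T_j(\rho_0)$ times an element of $\tilde A^{**}$ of norm at most
$\eta^{-2}$. And $(1-\rho)T_j(\rho_0)\approx0$ by \eqref{eq:module}. So
$\rho u_\pm\approx u_\pm$ and $s_j\approx u_+-u_-$. Using
\eqref{eq:module} for $y_j$, we get
\[
  \pm u_\pm(y_j+s_j)T_j(1)u_\pm
  \approx g(k)^2k\,\beta\bigl(\pm Q_\pm\psi_j(y_j)Q_\pm\bigr)+b_\pm,
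\]
where $b_\pm=g(k)^3k\,\beta(Q_\pm\psi_j(1)Q_\pm)$. Both terms on the
right are positive elements of~$\tilde A$. Hence
$\norm{b_\pm+P}\le\norm{y_j+s_j+P}+o(1)$, uniformly in~$P$. Moreover,
\[
  \psi_j(\rho_0)\le\eta+Q\psi_j(1)Q
  \le\eta+2Q_+\psi_j(1)Q_++2Q_-\psi_j(1)Q_-.
\]
Since $0\le k-g(k)^3k\le\eta$, this implies
$T_j(\rho_0)\le3\eta+2b_++2b_-$. Summing over $j$ gives, for $P\in K$,
\[
  1=\norm{\rho_0+P}\le\tfrac14+4L\max_j{}\norm{y_j+s_j+P}+o(1).
\]
So $\kappa_0=1/(8L)$ works, if we go far enough along the net.

\emph{Hausdorff primitive ideal space.} Let $d$ bound the dimension of
the compact subsets and let $L=d+1$. For each $P\in K$ and each $j$, we
have $\norm{y_j\pm\rho+P}\ge1$ for one of the two signs. So $K$ has a
finite open cover such that, on each member and for each $j$, a fixed
sign gives a norm greater than~$1/2$. By Ostrand's theorem \cite{Ost},
it has a refinement by finitely many closed sets that splits into $L$
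families of pairwise disjoint sets. Choose a continuous function
$f_j\colon\check A\to[-1,1]$ that is equal to the good sign for $y_j$ on
each set in the $j$th family. The Dauns--Hofmann theorem defines
$s_j=f_j\rho\in A_h$, and $\kappa_0=1/2$ works.

\emph{Real rank zero.} Let $L=1$. By \cite{BP}, there is a projection
$p\in A_h$ with $\norm{h-php}<\delta$, and there is an invertible
self-adjoint $y'\in pAp$ with $\norm{y'-py_1p}<1/2$. Put
$s_1=y'\lvert y'\rvert^{-1}$. If $P\in K$, then $p\notin P$. Since
$\lvert y'+s_1\rvert\ge p$, it follows that $\norm{y_1+s_1+P}\ge1/2$.

\emph{$\ZZ$-stability.} Let $L=1$. Since
$\ZZ\cong\ZZ^{\otimes\infty}$ \cite{JS}, we may write $A=A_0\otimes\ZZ$
in such a way that $y_1$ and $\rho$ are within $1/20$ of $y'\otimes1$
and $\rho'\otimes1$, where $y'$ is self-adjoint and $\rho'$ is a positive
contraction. Let $z\in\ZZ$ be self-adjoint with spectrum $[-1,1]$ and
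put $s_1=\rho(1\otimes z)\rho$. Then $y_1+s_1$ is within $3/20$ of
$y'\otimes1+\rho'^2\otimes z$. Each $P\in K$ has the form
$P_0\otimes\ZZ$. Slicing with states that take the values $\pm1$ on $z$
gives
\[
  \norm{y_1+s_1+P}\ge\max_\pm{}\norm{y'\pm\rho'^2+P_0}-\tfrac3{20}
  \ge\bigl(\tfrac{19}{20}\bigr)^2-\tfrac3{20}>\tfrac12.\qedhere
\]
\end{proof}

\subsection{Residually aperiodic inclusions}

An inclusion $A\subseteq B$ is \emph{aperiodic} if, for all $x\in B$,
all nonzero hereditary subalgebras $D\subseteq A$ and all $\eps>0$,
there is $a\in D^+$ of norm one such that $axa$ is within $\eps$ of~$A$.
Under our standing assumptions, it is \emph{residually aperiodic} if
$A/(A\cap J)\subseteq B/J$ is aperiodic for every ideal $J$ of~$B$.

We now trade $L$ perturbations for a single one. To do so, we place them
on $L$ orthogonal copies of a small piece of~$A$.

\begin{proposition}\label{pro:inclusion}
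Let $A\subseteq B$ be residually aperiodic and let $B$ be nowhere
scattered. If $A$ has $L$-unstable zeros, then $A\subseteq B$ has
unstable zeros.
\end{proposition}

\begin{proof}
We may assume $\kappa_0\le1$. Let $h\in A^+$, let $K\subseteq O(h)$ be
compact, and let $J\in K$.

The image of $A_h$ in $B/J$ is infinite-dimensional. Otherwise, it
contains a nonzero projection $p$ with $p(A/(A\cap J))p=\mathbb Cp$.
Aperiodicity for $D=\mathbb Cp$ then gives $p(B/J)p=\mathbb Cp$. So $p$
has rank one in an irreducible representation, which is excluded. Hence
the image contains a self-adjoint element with infinite spectrum.
Functional calculus for a self-adjoint lift gives pairwise orthogonal
elements $d_1,\dots,d_L\in A_h^+\setminus J$.

Put $w_0=h$. For $j=1,\dots,L$, apply Lemma~\ref{lem:transfer} to $d_j$
and the family $A_{w_{j-1}}^+$ to obtain $w_j$ and~$u_j$. Then $w=w_L$
does not belong to $J$, and the homogeneous contractions $u_j$ satisfy
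\[
  u_jAu_j^*\subseteq A_h,\qquad u_j^*u_jw=w,\qquad
  u_i^*u_j=0\quad\text{for }i\ne j.
\]
Let $\delta=\norm{w+J}/2$. The set
$N=\{J'\in\check B:\norm{w+J'}\ge\delta\}$ is a neighbourhood of~$J$.
We claim that, for all $y=y^*\in A$ and $\lambda>0$, there is a
self-adjoint $s\in A_h$ with
\begin{equation}\label{eq:local}
  \norm{s}\le\lambda,\qquad
  \norm{y+s+J'}\ge\kappa_0\lambda\quad\text{for all }J'\in N.
\end{equation}
Indeed, apply Definition~\ref{def:algebra} to $w$, $\delta$ and
$y_j=\lambda^{-1}u_j^*yu_j\in A$, and put $s=\lambda\sum_ju_js_ju_j^*$.
Then $\norm s\le\lambda$ and $u_j^*(y+s)u_j=\lambda(y_j+s_j)$. For
$J'\in N$, there is $P\in\check A$ with $P\supseteq A\cap J'$ and
$\norm{w+P}=\norm{w+J'}\ge\delta$. So
$\norm{y+s+J'}\ge\lambda\max_j\norm{y_j+s_j+P}\ge\kappa_0\lambda$.

Cover $K$ by finitely many such neighbourhoods $N_1,\dots,N_M$. They do
not depend on~$y$. Put $\lambda_\alpha=\frac12(\kappa_0/4)^{\alpha-1}$.
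Given $y$, use \eqref{eq:local} successively to choose self-adjoint
$t_\alpha\in A_h$ with $\norm{t_\alpha}\le\lambda_\alpha$ and
\[
  \norm{y+t_1+\dots+t_\alpha+J'}\ge\kappa_0\lambda_\alpha
  \qquad\text{for all }J'\in N_\alpha.
\]
We have $\sum_\alpha\lambda_\alpha\le1$ and
$\sum_{\beta>\alpha}\lambda_\beta\le\kappa_0\lambda_\alpha/2$. So
$s=\sum_\alpha t_\alpha$ satisfies Definition~\ref{def:inclusion} with
$\kappa=\kappa_0\lambda_M/2$.
\end{proof}

\subsection{Topological dimension zero}

\begin{proposition}\label{pro:zero}
If $\check B$ has a basis of compact open sets, then $A\subseteq B$ has
unstable zeros.
\end{proposition}

\begin{proof}
Let $h$, $K$ and $y$ be as in Definition~\ref{def:inclusion}. The set
$K'=\{J\in K:\norm{y+J}\le1/4\}$ is compact and lies in the open set
$U=O((hyh+h^2/2)_+)$. Choose a compact open set $V$ with
$K'\subseteq V\subseteq U$. Let $I$ be the corresponding ideal of $B$
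and let $(e_\lambda)$ be an increasing approximate unit of $A_h\cap I$.

Let $\pi$ be irreducible with kernel in~$V$. Then $\pi|_{A\cap I}$ is
nondegenerate, so $\pi(e_\lambda)$ converges strongly to the support
projection of $\pi(h)$. Since $V\subseteq U$, there is a unit vector
$\xi$ in the range of $\pi(h)$ with $\langle\xi,\pi(y)\xi\rangle>-1/2$.
Then $\langle\xi,\pi(y+e_\lambda)\xi\rangle>1/2$ for large~$\lambda$.
Thus the increasing open sets $O((h(y+e_\lambda-1/2)h)_+)$ cover~$V$.
By compactness, one of them does. Let $s$ be the corresponding
$e_\lambda$. Then $\norm{y+s+J}>1/2$ for $J\in V$. For
$J\in K\setminus V$, we have $s\in J$ and $\norm{y+J}>1/4$. So
$\kappa=1/4$ works.
\end{proof}

\section{Pure infiniteness for inverse semigroup crossed products}
\label{sec:crossed}

\subsection{Crossed products and twisted groupoids}

Let $\E$ be essentially exact and residually aperiodic, and let
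$B=A\rtimes_\ess S$. We use the following results from
\cite[Section~5]{KM}, and refer there for the definitions. The algebra
$B$ is $S$-graded with unit fibre~$A$, the inclusion $A\subseteq B$ is
residually aperiodic, and $A^+$ fills~$B$. Residually $\E$-infinite
elements of $A^+$ are properly infinite in~$B$. An action is residually
aperiodic if its dual groupoid is residually topologically free.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The implications \ref{m:spi}$\Rightarrow$\ref{m:pi}$\Rightarrow$\ref{m:A}
hold by \cite[Proposition~5.4]{KR2} and \cite[Theorem~4.16]{KR1}, and
\ref{m:A}$\Rightarrow$\ref{m:F} is trivial. Assume \ref{m:F}. Then $B$
is nowhere scattered by Lemma~\ref{lem:scattered}. The inclusion has
unstable zeros by Propositions \ref{pro:examples} and
\ref{pro:inclusion} in the cases \ref{h:nuc}--\ref{h:reg}, and by
Proposition~\ref{pro:zero} in case~\ref{h:zero}.
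Theorem~\ref{thm:criterion} gives \ref{m:spi}. The last assertion
follows from the results just quoted.
\end{proof}

The \emph{Global Glimm Property} asks that, for all $b\in B^+$ and
$\eps>0$, the algebra $\cl{bBb}$ contain a square-zero element whose
ideal contains $(b-\eps)_+$; see \cite{TV2}.

\begin{corollary}\label{cor:GGP}
Let $B$ be as in Theorem~\textup{\ref{thm:main}}, with one of
\ref{h:nuc}--\ref{h:zero}. If $B$ is nowhere scattered, then it has the
Global Glimm Property. In particular, so does every nowhere scattered
$\Cst$-algebra of finite nuclear dimension.
\end{corollary}

\begin{proof}
The inclusion has unstable zeros, as above. Corollary~\ref{cor:Glimm}
gives $v$ with $v\oplus v\precsim b$ and $(b-\eps/2)_+\in\cl{BvB}$. For
small $\delta>0$, the ideal generated by $(v-\delta)_+$ contains
$(b-\eps)_+$. Since $v\oplus v\precsim b$, there are $z_1,z_2\in\cl{bB}$
with $z_i^*z_j=\delta_{ij}(v-\delta)_+$. Then $z_1z_2^*$ is the required
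element. For the last statement, take $S=\{1\}$.
\end{proof}

For $S=\{1\}$, this recovers the known cases of finite-dimensional
Hausdorff primitive ideal space \cite{BK1} and of topological dimension
zero \cite{NTV}. We know no earlier proof for finite nuclear dimension.

Let $(G,\Sigma)$ be a twisted \'etale groupoid, possibly non-Hausdorff,
with locally compact Hausdorff unit space~$X$. Call an open set
$V\subseteq X$ \emph{paradoxical} if the following holds for every
compact $K\subseteq V$. There are open bisections $U_1,\dots,U_{k+l}$ on
which the twist is trivial, with pairwise disjoint ranges inside $V$,
such that $K\subseteq\bigcup_{i\le k}s(U_i)$ and
$K\subseteq\bigcup_{i>k}s(U_i)$.

\begin{corollary}\label{cor:groupoid}
Let $(G,\Sigma)$ be essentially exact and residually topologically free,
and let the compact subsets of $X$ have bounded covering dimension. Then
$\Cst_\ess(G,\Sigma)$ is strongly purely infinite if and only if every
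element of $\mathrm C_0(X)^+$ is properly infinite in it. This holds if
every orbit meets an open set all of whose open subsets are paradoxical.
\end{corollary}

\begin{proof}
By \cite[Sections 3 and~4]{KM}, $B=\Cst_\ess(G,\Sigma)$ is the essential
crossed product of an essentially exact action on $\mathrm C_0(X)$ with
dual groupoid~$G$. So Theorem~\ref{thm:main} applies, with \ref{h:haus}.
Let $\F$ consist of the functions $a\ge0$ for which all open subsets of
$\{a>0\}$ are paradoxical. This family is hereditary, and it is full
under the last assumption. Let $a\in\F$ and $\eps>0$. Choose bisections
for $V=\{a>0\}$ and $K=\{a\ge\eps\}$. Partitions of unity give sections
$x_i$ with compact support in $U_i$ and
$\sum_{i\le k}x_i^*x_i=\sum_{i>k}x_i^*x_i=(a-\eps)_+$. Then
$x=\sum_{i\le k}x_i$ and $y=\sum_{i>k}x_i$ belong to $\cl{aB}$ and
satisfy $x^*y=0$ and $x^*x=y^*y=(a-\eps)_+$. So $a$ is properly
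infinite, and \ref{m:F} holds with $n=1$.
\end{proof}

\subsection{The remaining cases}\label{sec:open}

\begin{remark}
The optimal statement would be Theorem~\ref{thm:main} without any of
\ref{h:nuc}--\ref{h:zero}. We have neither proved nor disproved it. For
$A=\mathrm C_0(X)$, Definition~\ref{def:algebra} forces the compact
subsets of $X$ to have dimension less than~$L$. So our results leave
open whether \ref{m:A} implies \ref{m:pi} for groupoids on the Hilbert
cube. For $S=\{1\}$, the implication \ref{m:A}$\Rightarrow$\ref{m:spi}
holds for all $A$ by \cite{OAI}. The implication
\ref{m:F}$\Rightarrow$\ref{m:spi} for all $A$ would show that weak pure
infiniteness implies pure infiniteness without exactness, which
\cite{OAI} leaves open.
\end{remark}

\begin{remark}
Under its proviso, \cite[Theorem~1(3)]{KM} allows any residually
supporting test family. We need a hereditary one because
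Lemma~\ref{lem:separate} passes to smaller elements of~$A$. Dropping the
proviso for arbitrary test families and arbitrary $A$ would show,
already for $S=\{1\}$, that all locally purely infinite $\Cst$-algebras
in the sense of \cite{BK2} are purely infinite. To our knowledge, this
is open as well.
\end{remark}

\end{document}
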